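\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,natbib,booktabs,indentfirst}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Finite-Sample Confidence Limits for Survival Probabilities Under Arbitrary Independent Censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When policyholders or patients leave a study at different times, a survival probability is estimated by the Kaplan--Meier product, and the usual confidence intervals are justified only in large samples. The beta product procedure of Fay, Brittain and Proschan (2013) was designed to give guaranteed coverage, but the guarantee has been proved only without censoring or under progressive Type II censoring. We construct an interval with guaranteed coverage for every sample size, every lifetime distribution and every independent censoring mechanism, whose endpoints are within $O(1/n)$ of Greenwood's. Its lower endpoint is the beta product limit itself, so the coverage problem for that limit is settled. Its upper endpoint is the beta product limit with the last factor omitted; the unmodified upper limit remains open. The argument has three ingredients: i) a randomly weighted bootstrap with one exponential weight per individual; ii) a monotone coupling of the data across an integer shift of the risk sets; iii) an exact expression of the bootstrap distribution in terms of the same shift. It also yields valid limits that are never wider than these.
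\end{abstract}
\newpage

\section{Introduction}
In insurance and in medical follow-up studies, one often needs the probability $S(t)$ that an individual has no claim, or no failure, up to time $t$. The data form an imbalanced panel, because individuals leave at different times. The estimator of \cite{KM} handles this by estimating a conditional probability in each period and multiplying the results. Existing confidence limits for $S(t)$ are mainly of three kinds:
\begin{itemize}
\item Large-sample limits include the normal limits based on \cite{Greenwood}, the likelihood ratio limits of \cite{TG}, the refinements of \cite{SPW}, and the fiducial limits of \cite{CH}. Their guarantees are asymptotic, and the normal limits can be far from their nominal level when few individuals remain at risk.
\item Exponential inequalities, such as that of \cite{BLM}, hold at every sample size. The resulting intervals are wider than Greenwood's even in the limit.
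\item The beta product confidence procedure of \cite{FBP}, extended to tied and grouped data by \cite{FB}, uses quantiles of products of beta variables. It is asymptotically equivalent to Greenwood's interval. Its coverage is proved without censoring, where it reduces to the interval of \cite{CP}, and under progressive Type II censoring, where individuals are withdrawn only immediately after failures.
\end{itemize}

Lapses and losses to follow-up do not wait for failures, so the last guarantee does not apply to ordinary censored data. For general independent censoring, \cite{FBP} and \cite{FB} give simulation evidence and leave the proof open. As far as we know, no interval has been shown to meet both of the following requirements:
\begin{itemize}
\item {\it (R1)} Each one-sided error probability is at most its nominal value, for all sample sizes, all lifetime distributions and all independent censoring mechanisms.
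\item {\it (R2)} The endpoints differ from those of Greenwood's interval by $O(1/n)$.
\end{itemize}

This paper gives such an interval. Its random weighting resembles the approach that \cite{LFPQ} use for diagnostic tests in imbalanced longitudinal claim data. They fit a Bernoulli model to each period separately. They then recover the joint uncertainty by the randomly weighted bootstrap of \cite{JYW}, giving each policyholder a single exponential weight that is shared by all periods, so that no model is needed for who stays in the portfolio. Their theory is asymptotic. We study the analogous weighting of the Kaplan--Meier product and prove coverage in finite samples. The results are as follows:
\begin{itemize}
\item \emph{Lower limit}: The lower beta product limit is valid at every level under arbitrary independent censoring.
\item \emph{Upper limit}: The upper beta product limit is valid in the same generality once its last factor is omitted. We do not prove that the unmodified upper limit is valid.
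\item \emph{Sharper limits}: Two explicit series give valid limits that lie inside these. All the limits satisfy (R2).
\end{itemize}

Several ideas come from earlier work. The weighted Kaplan--Meier product is the Bayesian bootstrap of \cite{Lo}. Adding one artificial observation to a randomly weighted mean is the device of \cite{Gaffke}, whose conjecture for independent nonnegative observations was proved by \cite{VT}; see \cite{Ming} for the efficiency of the resulting interval. That theorem concerns a fixed collection of independent observations, whereas here the effect of a claim depends on who has already claimed or left, and our proof does not use it. Shifting all risk sets by a common amount is the device behind the constrained estimator of \cite{TG}. Writing the change in the probability of an increasing event as an integral over its boundary is in the spirit of \cite{Russo}. The main new step is an exact formula of this kind for censored data, Lemma \ref{lem:flux}.

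Section \ref{sec:problem} states the problem, and Section \ref{sec:method} gives the limits and their properties. Section \ref{sec:example} works through a small example. Section \ref{sec:conclusion} summarizes, and Section \ref{sec:proofs} contains the proofs.

\section{Research problem statement}\label{sec:problem}
For policyholder $i=1,\ldots,n$, let $T_i\in(0,\infty]$ be the time of the first claim and $C_i\in[0,\infty]$ the time of leaving the portfolio. We observe $\min(T_i,C_i)$ and $I(T_i\le C_i)$. The assumptions are:
\begin{itemize}
\item {\it (C1)} $T_1,\ldots,T_n$ are independent, with a common survival function $S(u)=P(T_i>u)$.
\item {\it (C2)} The vector $(C_1,\ldots,C_n)$ is independent of $(T_1,\ldots,T_n)$.
\end{itemize}
The function $S$ may have jumps. The censoring times may be deterministic, mutually dependent, or differently distributed.

Fix $t>0$. Let $k$ be the number of claims observed in $(0,t]$. List them in time order, breaking ties arbitrarily, and let $i_1,\ldots,i_k$ be the claimants. Define the risk sets
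\[
A_l=\{i: C_i\ge T_{i_l}\}\setminus\{i_1,\ldots,i_{l-1}\}\quad(l\le k),\qquad A_{k+1}=\{i:T_i>t,\ C_i\ge t\},
\]
and let $r_l$ be the size of $A_l$. These sets are observed, and
\begin{equation}\label{eq:order}
n\ge r_1>r_2>\cdots>r_k>r_{k+1}\ge0.
\end{equation}
The Kaplan--Meier estimator and Greenwood's estimator of the variance of its logarithm are
\[
\hat S=\prod_{l=1}^k\Big(1-\frac1{r_l}\Big),\qquad \hat\sigma^2=\sum_{l=1}^k\frac1{r_l(r_l-1)}.
\]
Given a one-sided level $a\in(0,1)$, we look for statistics $L$ and $U$ such that
\begin{equation}\label{eq:goal}
P\{S(t)<L\}\le a\qquad\text{and}\qquad P\{S(t)>U\}\le a
\end{equation}
whenever (C1) and (C2) hold. For $a<1/2$, the interval $[L,U]$ then has coverage at least $1-2a$.

\begin{remark}
Under progressive Type II censoring, the sequence $r_1,r_2,\ldots$ is fixed in advance. For continuous $S$, the values of $-\log S$ at the claim times are then partial sums of independent exponential variables with rates $r_1,r_2,\ldots$, which is the basis of the known guarantee. Under (C2), the number $r_l$ depends on when the earlier claims occurred and on who made them, and this representation is lost.
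\end{remark}

\section{Methodology and theoretical results}\label{sec:method}
Throughout, $P^*$ denotes probability over the bootstrap weights given the data, and $q_a(W)=\inf\{w:P^*(W\le w)\ge a\}$.

\subsection{Randomly weighted bootstrap limits}
We add one artificial policyholder, labelled $0$, who is at risk throughout and claims at the very end. Put $i_{k+1}=0$.
\begin{itemize}
\item Step 1) Draw independent standard exponential weights $\delta_0,\delta_1,\ldots,\delta_n$.
\item Step 2) For $j=1,\ldots,k+1$, compute
\[
W_j=\prod_{l=1}^{j}\Big(1-\frac{\delta_{i_l}}{\delta_0+\sum_{i\in A_l}\delta_i}\Big),
\]
and set $W_0=W_{-1}=1$.
\item Step 3) Take $q_a(W_{k+1})$ as the lower limit and $q_{1-a}(W_{k-1})$ as the upper limit.
\end{itemize}
The factors after the $l$-th depend only on the proportions among the weights that remain once $\delta_{i_l}$ is removed from the $l$-th denominator. These proportions are independent of $\delta_{i_l}$ and of the sum of those weights. Hence the factors are independent $\mathrm{Beta}(r_l,1)$ variables, and under $P^*$
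\begin{equation}\label{eq:exp}
-\log W_j\overset{d}{=}\sum_{l=1}^j\frac{E_l}{r_l},
\end{equation}
where $E_1,E_2,\ldots$ are independent standard exponential variables and $E_l/0=\infty$.

The beta product interval of \cite{FBP} is $[q_a(W_{k+1}),q_{1-a}(W_k)]$. If individuals censored exactly at $t$ are left out of $r_{k+1}$, the lower limit only decreases, so that convention is covered as well.

\begin{theorem}\label{Th1}
Under conditions (C1) and (C2), for all $n\ge1$, $t>0$ and $a\in(0,1)$,
\[
P\{S(t)<q_a(W_{k+1})\}\le a\qquad\text{and}\qquad P\{S(t)>q_{1-a}(W_{k-1})\}\le a.
\]
The same inequalities hold if Steps 1 and 2 are repeated $B$ times, with $h=\lfloor a(B+1)\rfloor\ge1$, and the two quantiles are replaced by the $h$-th smallest replicate of $W_{k+1}$ and the $h$-th largest replicate of $W_{k-1}$.
\end{theorem}

\subsection{Sharper limits}
Let $m\ge0$ be an integer, and let $\rho=(\rho_1,\ldots,\rho_J)$ be a possibly empty list of integers larger than $m$. For $\theta\in(0,1)$, define
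\begin{equation}\label{eq:pi}
\pi(\theta;\rho,m)=\frac{\sum_{s=0}^{\infty}\theta^s\prod_{j=1}^J(s+\rho_j)}{\sum_{s=-m}^{\infty}\theta^s\prod_{j=1}^J(s+\rho_j)}.
\end{equation}
From the data, compute
\[
F_L(\theta)=\pi\big(\theta;(r_1,\ldots,r_k),r_{k+1}\big),\qquad
F_U(\theta)=\pi\big(\theta;(r_1+1,\ldots,r_{k-1}+1),r_k\big),
\]
with $F_U\equiv0$ if $k=0$. Both functions are nondecreasing in $\theta$ by Lemma \ref{lem:mlr}. The \emph{series limits} are
\[
L=\sup\{\theta\in(0,1):F_L(\theta)\le a\},\qquad U=\inf\{\theta\in(0,1):F_U(\theta)\ge1-a\},
\]
where $\sup\emptyset=0$ and $\inf\emptyset=1$.

\begin{theorem}\label{Th2}
Under conditions (C1) and (C2), if $\theta=S(t)\in(0,1)$, then
\[
P\{F_L(\theta)\le a\}\le a\qquad\text{and}\qquad P\{F_U(\theta)\ge1-a\}\le a
\]
for all $a\in(0,1)$. The limits $L$ and $U$ satisfy (\ref{eq:goal}) for every value of $S(t)\in[0,1]$.
\end{theorem}

The next theorem is deterministic. It places the two series between consecutive bootstrap distribution functions.

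\begin{theorem}\label{Th3}
For every data set and every $\theta\in(0,1)$,
\begin{equation}\label{eq:chain}
P^*(W_{k-1}\le\theta)\le F_U(\theta)\le P^*(W_k\le\theta)\le F_L(\theta)\le P^*(W_{k+1}\le\theta).
\end{equation}
Consequently,
\begin{equation}\label{eq:sandwich}
q_a(W_{k+1})\le L\le q_a(W_k),\qquad q_{1-a}(W_k)\le U\le q_{1-a}(W_{k-1}).
\end{equation}
\end{theorem}

\begin{remark}
Without censoring, $r_l=n-l+1$ for $l\le k+1$, and the proof shows that the last inequality in (\ref{eq:chain}) is an equality. Then $L$ and $q_a(W_{k+1})$ both equal the Clopper--Pearson limit, so the bound $a$ on their error probability cannot be reduced. The two upper limits are in general somewhat larger than the Clopper--Pearson limit.
\end{remark}

For the large-sample comparison we need one more condition.
\begin{itemize}
\item {\it (C3)} $C_1,C_2,\ldots$ are independent and identically distributed, $P(C_1\ge t)>0$, and $0<S(t)<1$.
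\end{itemize}

\begin{theorem}\label{Th4}
Under conditions (C1)--(C3), fix $a\in(0,1)$ and let $z_a$ be the $(1-a)$-quantile of the standard normal distribution. Almost surely, as $n\to\infty$, the three lower limits in (\ref{eq:sandwich}) equal
\[
\hat S-z_a\hat S\hat\sigma+O(1/n),
\]
and the three upper limits equal $\hat S+z_a\hat S\hat\sigma+O(1/n)$. The error probability of each limit converges to $a$.
\end{theorem}

Thus both $[q_a(W_{k+1}),q_{1-a}(W_{k-1})]$ and $[L,U]$ meet (R1) and (R2). Since the Kaplan--Meier estimator is asymptotically efficient (\cite{Wellner}), the guarantee costs nothing to first order.

\section{An illustration}\label{sec:example}
Consider ten policyholders. One claims while all ten are in force, six leave afterwards without a claim, and three are still free of claims at time $t$. Then $k=1$, $r_1=10$, $r_2=3$ and $\hat S=0.9$. Summing the series in (\ref{eq:pi}) and using (\ref{eq:exp}) gives
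\[
F_L(\theta)=\frac{\theta^3(10-9\theta)}{7-6\theta},\qquad F_U(\theta)=\theta^{10},\qquad P^*(W_2\le\theta)=\frac{10\theta^3-3\theta^{10}}{7}.
\]
Table \ref{tab:example} lists the resulting limits.

\begin{table}[!h]
\centering
\caption{Limits with $a=0.025$ on each side, computed from the closed forms.}\label{tab:example}
\begin{tabular}{lcc}
\toprule
Method & Lower & Upper\\
\midrule
Greenwood, truncated at one & 0.714 & 1\\
Bootstrap limits of Theorem \ref{Th1} & 0.260 & 1\\
Series limits of Theorem \ref{Th2} & 0.261 & 0.997\\
\bottomrule
\end{tabular}
\end{table}

The low values of the valid lower limits are needed. Suppose that only three policyholders stay beyond $t/2$, that all three stay until $t$, and that nearly all the risk lies in $(t/2,t]$. If $S(t)=1/2$, all three remain free of claims with probability $1/8$. Greenwood's variance does not reflect this, because it changes only at claim times.

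\section{Conclusion}\label{sec:conclusion}
Random exponential weights, shared across the periods of an imbalanced panel, give confidence limits for a survival probability that are valid in finite samples under any independent censoring. The limits agree with Greenwood's up to $O(1/n)$. In particular, the lower limit of the beta product procedure has its nominal coverage. This is the side on which \cite{FBP} report the serious failures of the large-sample methods.

For the upper limit, our guarantee requires either omitting one beta factor or using the series limit $U$. By Theorem \ref{Th4}, the cost of doing so is $O(1/n)$. Whether $q_{1-a}(W_k)$ itself is always valid is not decided here.

\section{Proofs}\label{sec:proofs}
We prove Theorem \ref{Th2} first, then Theorem \ref{Th3}, and deduce Theorems \ref{Th1} and \ref{Th4}. Write $x_+=\max(x,0)$, $x_-=\max(-x,0)$ and $\tau=-\log\theta$.

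\begin{lemma}\label{lem:mlr}
Let $f$ be positive and summable on $\{-m,-m+1,\ldots\}$, where $m\ge0$. Let $g=f\psi$ be summable and not identically zero, where $\psi$ is nonnegative and nondecreasing. Then
\[
\frac{\sum_{s\ge0}g(s)}{\sum_{s\ge-m}g(s)}\ge\frac{\sum_{s\ge0}f(s)}{\sum_{s\ge-m}f(s)}.
\]
In particular, within its domain, $\pi(\theta;\rho,m)$ does not decrease when $\theta$ is raised, $m$ is lowered, an entry of $\rho$ is lowered, or an entry is appended to $\rho$.
\end{lemma}

\begin{proof}
We have
\[
\sum_{s\ge0}g\sum_{s<0}f\ \ge\ \psi(0)\sum_{s\ge0}f\sum_{s<0}f\ \ge\ \sum_{s\ge0}f\sum_{s<0}g,
\]
which is equivalent to the claim. The four operations multiply the summand of (\ref{eq:pi}) by $(\theta'/\theta)^s$ with $\theta'>\theta$, by $I(s\ge-m')$ with $m'<m$, by $(s+\rho_j')/(s+\rho_j)$ with $\rho_j'<\rho_j$, and by $s+\rho_{J+1}$, respectively. Each factor is nondecreasing in $s$.
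\end{proof}

\subsection{An ordered model}
Fix $\tau\in(0,\infty)$ and $c_1,\ldots,c_n\in[0,\tau]$. A finite set $x\subset(0,\tau)$ acts on the individuals $1,\ldots,n$ as follows. Individual $i$ is at risk at time $u$ if $u\le c_i$ and $i$ was not removed before $u$. Each point of $x$ removes the \emph{first} individual at risk, that is, the one with the smallest label. A point that finds nobody at risk has no effect. Let $Y_x(u)$ be the number at risk at time $u$.

Call $x$ \emph{feasible} if each of its points removes somebody. A feasible set $x=\{u_1<\cdots<u_k\}$ has the \emph{counts} $r_l=Y_x(u_l)$ for $l\le k$, and $r_{k+1}=Y_x(\tau)$. They satisfy (\ref{eq:order}), so $F_L(\theta)$ and $F_U(\theta)$ are defined for $x$.

For an integer $s\ge-n$, let $P_s$ be the law of the point process on $(0,\tau)$ with intensity $(Y_x(u)+s)_+$. Its density is
\[
\prod_{u\in x}(Y_x(u)+s)_+\ \exp\Big\{-\int_0^\tau(Y_x(v)+s)_+\,dv\Big\}
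\]
with respect to $dx$, the sum over $k\ge0$ of Lebesgue measure on ordered $k$-tuples. Under $P_0$ the set is feasible almost surely. Under $P_{-n}$ it is empty.

\begin{lemma}\label{lem:reduce}
To prove the first two inequalities of Theorem \ref{Th2}, it suffices to prove them under $P_0$ for all $c_1,\ldots,c_n\in[0,\tau]$.
\end{lemma}

\begin{proof}
By (C2) we may condition on the censoring times. Put $H=-\log S$ and $c_i=H(\min(C_i,t))\in[0,\tau]$. We may assume that $T_i=\inf\{u:H(u)\ge E_i\}$ with independent standard exponential $E_i$. Since $H$ is right continuous, $T_i\le u$ if and only if $E_i\le H(u)$.

Thus the claim of $i$ is observed by time $t$ if and only if $E_i\le c_i$. For such an $i$, we have $C_j\ge T_i$ if and only if $c_j\ge E_i$. Breaking ties in the order of the $E_i$, we see that the lifetimes $E_i$ censored at $c_i$ produce the same $k$ and $r_1,\ldots,r_k$ as the original data. Their final count $\#\{i:c_i=\tau,\ E_i>\tau\}$ is at least $r_{k+1}$. By Lemma \ref{lem:mlr}, using it in place of $r_{k+1}$ can only lower $F_L$, and it does not affect $F_U$. So it is enough to treat exponential lifetimes censored at $c_1,\ldots,c_n$.

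In that model, the density of claims at $u_1<\cdots<u_k$ by the individuals $i_1,\ldots,i_k$ is $\exp\{-\int_0^\tau Y(v)\,dv\}$, where $Y$ is the number at risk. Now give the individuals uniformly random labels and run $P_0$. The same history then has density
\[
\prod_{l=1}^kr_l\ \exp\Big\{-\int_0^\tau Y(v)\,dv\Big\}\ P(\text{$i_l$ is first in $A_l$ for all $l\le k$}).
\]
Because $A_{l+1}\subset A_l\setminus\{i_l\}$, the last probability is $\prod_l1/r_l$. The two densities agree. Hence the exponential model is a mixture of ordered models, one for each labelling.
\end{proof}

Given two point sets $x\subset x'$, say that they are \emph{level} at time $u$ if their risk sets at $u$ coincide. Say that $x'$ is \emph{ahead} if its risk set is that of $x$ with the first member deleted. The following rules are immediate from the definitions.
\begin{itemize}
\item If the sets are level, they stay level under censoring and at common points. A point of $x'\setminus x$ puts $x'$ ahead, unless nobody is at risk.
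\item If $x'$ is ahead, it stays ahead at a common point, unless it has nobody at risk, in which case the sets become level.
\item In either case, when $x'$ is ahead just after one of its points, the individual in which the two risk sets differ is the one that $x'$ has just removed. Before the next point, the sets become level exactly when this individual is censored.
\end{itemize}

\begin{lemma}\label{lem:insert}
Let $z$ be a finite set, $u\notin z$, and $z^+=z\cup\{u\}$.
\begin{itemize}
\item[(i)] If $z$ is infeasible, so is $z^+$.
\item[(ii)] If $z$ is feasible and $z^+$ is not, then either $Y_z(u)=0$, or $Y_z(v)=1$ for some $v\in z$ with $v>u$.
\item[(iii)] If $z^+$ is feasible, then $F_L(\theta)$ and $F_U(\theta)$ are at least as large for $z^+$ as for $z$.
\end{itemize}
\end{lemma}

\begin{proof}
By the rules above, $z^+$ is at all times level with $z$ or ahead. Therefore
\begin{equation}\label{eq:diff}
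Y_z(v)-Y_{z^+}(v)\in\{0,1\}\ \text{ for all }v,\qquad Y_z(v)=Y_{z^+}(v)\ \text{ for }v\le u.
\end{equation}
This gives (i) and (ii).

For $F_L$, passing from $z$ to $z^+$ lowers or keeps the final count, lowers or keeps the count at each old point, and appends the count at $u$. Lemma \ref{lem:mlr} applies.

For $F_U$ there is nothing to prove if $z$ is empty. If $u$ is not the last point of $z^+$, the same three operations occur, with the count at the last point in the role of $m$. If $u$ is the last point and $z^+$ has counts $r_1,\ldots,r_k$, then $m$ is lowered from $r_{k-1}$ to $r_k$ and the entry $r_{k-1}+1$ is appended. Lemma \ref{lem:mlr} applies in both cases.
\end{proof}

\subsection{A boundary formula}
Let $z=\{u_1<\cdots<u_k\}$ be feasible and $u\notin z$. Call an index $l$ with $u_l<u$ a \emph{break} if the individual removed at $u_l$ has a censoring time smaller than the next point of $z\cup\{u\}$. Let $b=b(z,u)$ be the largest break, with $b=0$ if there is none. For an integer $s$, define
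\begin{equation}\label{eq:w}
\begin{split}
w_s(z,u)={}&I\{Y_z(u)+s\ge0\}\prod_{l\le b}(Y_z(u_l)+s+1)\prod_{b<l\le k}(Y_z(u_l)+s)_+\\
&\times\exp\Big\{-u-\int_0^\tau(Y_z(v)+s)_+\,dv\Big\}.
\end{split}
\end{equation}
The important point is that $b$ does not depend on $s$. Note also that $w_s=0$ for $s<-n$.

Call a measurable family $\mathcal U$ of finite subsets of $(0,\tau)$ \emph{increasing} if it contains all infeasible sets and is closed under adding a point. Its \emph{boundary} is
\[
\partial\mathcal U=\{(z,u):z\notin\mathcal U,\ z\cup\{u\}\in\mathcal U\}.
\]

\begin{lemma}\label{lem:flux}
For every increasing family $\mathcal U$ and every integer $s\ge-n$,
\begin{equation}\label{eq:flux}
P_{s+1}(\mathcal U)-P_s(\mathcal U)=\int_{\partial\mathcal U}w_s(z,u)\,dz\,du.
\end{equation}
If $\emptyset\notin\mathcal U$, there is a probability measure $\nu$ on $\partial\mathcal U$ such that
\begin{equation}\label{eq:avg}
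1-P_0(\mathcal U)=\int_{\partial\mathcal U}p\,d\nu,\qquad\text{where}\quad p(z,u)=\frac{\sum_{s\ge0}w_s(z,u)}{\sum_{s\ge-n}w_s(z,u)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ have law $P_s$, and let $\Pi$ be an independent Poisson process of unit rate. Build $X'\supset X$ from left to right. It contains every point of $X$. A point $v\in\Pi$ is \emph{added} to it if and only if $X'$ and $X$ are level at $v$ and $Y_X(v)+s\ge0$.

By the rules before Lemma \ref{lem:insert}, $X'$ is always level with $X$ or ahead. When the sets are level, the intensity of $X'$ is
\[
(Y_X+s)_++I(Y_X+s\ge0)=(Y_{X'}+s+1)_+.
\]
When $X'$ is ahead, its intensity is $(Y_X+s)_+=(Y_{X'}+s+1)_+$. Hence $X'$ has law $P_{s+1}$.

Let $Z^u$ be the union of $X$ and the points added before time $u$. As $u$ runs from $0$ to $\tau$, this set grows from $X$ to $X'$ one point at a time. Since $\mathcal U$ is increasing,
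\[
I(X'\in\mathcal U)-I(X\in\mathcal U)=\sum_{u\text{ added}}I\{(Z^u,u)\in\partial\mathcal U\}.
\]
Both $Z^u$ and the decision to add $u$ depend only on $X$ and $\Pi\cap(0,u)$. Taking expectations by the Mecke formula for $\Pi$, we find that the left side of (\ref{eq:flux}) equals
\begin{equation}\label{eq:mecke}
\int_0^\tau P\{\text{level at }u,\ Y_X(u)+s\ge0,\ (Z^u,u)\in\partial\mathcal U\}\,du.
\end{equation}

Fix $u$. We compute the density of $Z^u$ at a feasible set $z=\{u_1<\cdots<u_k\}$, on the event that the sets are level at $u$ and $Y_X(u)+s\ge0$. On this event $Y_X(u)=Y_z(u)$, which gives the indicator in (\ref{eq:w}). Write $r_l=Y_z(u_l)$.

Before time $u$, the set $Z^u$ coincides with $X'$, and $Y_X+s\ge Y_z+s\ge0$. In both states, points of $X'$ arrive at the total rate $Y_z+s+1$. This contributes the factor $\exp\{-u-\int_0^u(Y_z+s)\,dv\}$. At a point $u_l<u$ there are three possibilities:
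\begin{itemize}
\item the sets are level and the point is common, with weight $r_l+s$, and they stay level;
\item the sets are level and the point is added, with weight $1$, and $X'$ goes ahead;
\item $X'$ is ahead and the point is common, with weight $r_l+s+1$, and $X'$ stays ahead.
\end{itemize}
The total weight is $r_l+s+1$ from either state. If $l$ is a break, the sets are level at the next point of $z\cup\{u\}$ in all three cases. If $l$ is not a break, the state just after $u_l$ persists until that next point. So the sets are level at $u$ if and only if the first possibility occurs at every $u_l<u$ with $l>b$. Summing over the unrestricted possibilities for $l\le b$ gives the weight
\[
\prod_{l\le b}(r_l+s+1)\prod_{l>b,\ u_l<u}(r_l+s).
\]

After time $u$, the set $Z^u$ coincides with $X$. The two have the same risk set at $u$, and hence at all later times. By the Markov property, this part contributes
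\[
\prod_{u_l>u}(r_l+s)_+\ \exp\Big\{-\int_u^\tau(Y_z+s)_+\,dv\Big\}.
\]
The product of all these factors is $w_s(z,u)$. Every $z\notin\mathcal U$ is feasible, so (\ref{eq:mecke}) yields (\ref{eq:flux}).

Now suppose that $\emptyset\notin\mathcal U$. Then $P_{-n}(\mathcal U)=0$. For $s>0$, the number of points under $P_s$ is stochastically at least Poisson with mean $s\tau$, and a set with more than $n$ points is infeasible. Thus $P_s(\mathcal U)\to1$ as $s\to\infty$. Summing (\ref{eq:flux}) over $s\ge-n$ shows that $d\nu=\sum_sw_s\,dz\,du$ is a probability measure on $\partial\mathcal U$. Summing over $s\ge0$ gives (\ref{eq:avg}).
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{Th2}]
Let $\theta\in(0,1)$. By Lemma \ref{lem:reduce}, we work under $P_0$.

\emph{The lower limit.} Let $\mathcal U$ consist of the infeasible sets and the feasible sets with $F_L(\theta)>a$. It is increasing by Lemma \ref{lem:insert}. If $\emptyset\in\mathcal U$, then $\mathcal U$ contains every set and there is nothing to prove.

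Otherwise, take $(z,u)\in\partial\mathcal U$, and let $r_1,\ldots,r_{k+1}$ be the counts of $z$. We have $Y_z\ge r_{k+1}$ on $(0,\tau)$. Hence, for $s\ge-r_{k+1}$, no truncation occurs in (\ref{eq:w}), and
\[
w_s(z,u)=\kappa\,\theta^s\prod_{l=1}^k(s+r_l+\epsilon_l),
\]
where $\kappa>0$ and $\epsilon_l=I(l\le b)$ do not depend on $s$. Dropping the nonnegative terms with $s<-r_{k+1}$ from the denominator of $p$, and then using Lemma \ref{lem:mlr}, we get
\[
p(z,u)\le\pi\big(\theta;(r_l+\epsilon_l)_{l\le k},r_{k+1}\big)\le\pi\big(\theta;(r_l)_{l\le k},r_{k+1}\big)\le a.
\]
The last inequality holds because $z\notin\mathcal U$. By (\ref{eq:avg}), $P_0\{F_L(\theta)\le a\}=1-P_0(\mathcal U)\le a$.

\emph{The upper limit.} Let $\mathcal U$ consist of the infeasible sets and the feasible sets with $F_U(\theta)\ge1-a$. It is increasing by Lemma \ref{lem:insert}, and $\emptyset\notin\mathcal U$. Take $(z,u)\in\partial\mathcal U$ and put $z^+=z\cup\{u\}$. We show that $p(z,u)\ge1-a$.

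If $z^+$ is infeasible, Lemma \ref{lem:insert}(ii) shows that (\ref{eq:w}) contains either the factor $I(s\ge0)$ or the factor $(1+s)_+$. Then $w_s=0$ for all $s<0$, and $p=1$.

If $z^+$ is feasible, let $r_1>\cdots>r_k$ now be the counts at the points of $z^+$, and let $u$ be its $j$-th point. The first product in (\ref{eq:w}) involves only points before $u$. By (\ref{eq:diff}) and the identity $x_+=x+x_-$,
\[
w_s(z,u)=\kappa\,\theta^s\,I(s\ge-r_j)\prod_{l\ne j}(s+r_l+\epsilon_l)_+\ \exp\Big\{-\int_0^\tau(Y_z+s)_-\,dv\Big\},
\]
where $\kappa>0$ and $\epsilon_l\in\{0,1\}$ do not depend on $s$. This vanishes for $s<-r_k$, through the indicator if $j=k$ and through the factor with $l=k$ otherwise.

On $s\ge-r_k$, compare $w_s$ with $f(s)=\theta^s\prod_{l<k}(s+r_l+1)$. Pair the $l$-th factor of $w_s$ with the $l$-th factor of $f$ if $l<j$, and with the $(l-1)$-th if $l>j$. By (\ref{eq:order}), each ratio has the form $(s+\rho)_+/(s+\rho')$ with $\rho\le\rho'$, so it is nondecreasing in $s$. The indicator and the exponential factor are nondecreasing as well. Lemma \ref{lem:mlr} gives
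\[
p(z,u)\ge\pi\big(\theta;(r_l+1)_{l<k},r_k\big)\ge1-a,
\]
where the last inequality holds because $z^+\in\mathcal U$. By (\ref{eq:avg}), $P_0\{F_U(\theta)\ge1-a\}=P_0(\mathcal U)\le a$.

\emph{The confidence statements.} Since $F_L$ and $F_U$ are nondecreasing, $\theta<L$ implies $F_L(\theta)\le a$, and $\theta>U$ implies $F_U(\theta)\ge1-a$. This proves (\ref{eq:goal}) when $0<S(t)<1$. If $S(t)=0$, then almost surely $r_{k+1}=0$, so $F_L\equiv1$ and $L=0$. If $S(t)=1$, then almost surely $k=0$, so $U=1$. In both cases neither error can occur.
\end{proof}

The next lemma expresses the bootstrap distribution through the same shift $s$.

\begin{lemma}\label{lem:beta}
Let $\rho_1>\cdots>\rho_J\ge0$ be integers, with $J\ge1$. Then $P(\sum_{j\le J}E_j/\rho_j>\tau)$ is a convex combination of the numbers $\pi(\theta;\rho^{(l)},\rho_J)$, $l=1,\ldots,J$, where
\[
\rho^{(l)}=(\rho_1,\ldots,\rho_{l-1},\rho_{l+1}+1,\ldots,\rho_J+1).
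\]
\end{lemma}

\begin{proof}
For $\lambda\in[0,\infty)^J$, put $\Lambda(\lambda)=P(\sum_jE_j/\lambda_j\le\tau)$, and let $e_l$ be the $l$-th unit vector. Conditioning on all terms but the $l$-th gives
\begin{equation}\label{eq:step}
\Lambda(\lambda+e_l)-\Lambda(\lambda)=\prod_{j\ne l}\lambda_j\int_\Delta\exp\Big(-\sum_{j=1}^J\lambda_jg_j\Big)(1-e^{-g_l})\,dg.
\end{equation}
Here $\Delta=\{g\ge0:\sum_jg_j=\tau\}$, and $dg$ is Lebesgue measure in the coordinates $j\ne l$, or a unit point mass if $J=1$. Adding $s$ to every $\lambda_j$ multiplies the integral by $\theta^s$.

For $s\ge-\rho_J$, pass from $\rho+s\mathbf 1$ to $\rho+(s+1)\mathbf 1$ by raising the coordinates in the order $J,J-1,\ldots,1$. By (\ref{eq:step}),
\[
\Lambda(\rho+(s+1)\mathbf 1)-\Lambda(\rho+s\mathbf 1)=\sum_{l=1}^J\beta_l\,\theta^s\prod_{j<l}(s+\rho_j)\prod_{j>l}(s+\rho_j+1),
\]
where the constants $\beta_l>0$ do not depend on $s$. We have $\Lambda(\rho-\rho_J\mathbf 1)=0$, and $\Lambda(\rho+s\mathbf 1)\to1$ as $s\to\infty$. So the right side sums to $1$ over $s\ge-\rho_J$, and to $1-\Lambda(\rho)$ over $s\ge0$. The claim follows, with the total of the $l$-th series as the $l$-th weight.
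\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
By (\ref{eq:exp}), Lemma \ref{lem:beta} with $\rho=(r_1,\ldots,r_J)$ applies to $P^*(W_J\le\theta)$ for $1\le J\le k+1$. By (\ref{eq:order}), the $j$-th entry of each list $\rho^{(l)}$ satisfies
\begin{equation}\label{eq:between}
r_{j+1}+1\le\rho^{(l)}_j\le r_j,\qquad j=1,\ldots,J-1.
\end{equation}
We use Lemma \ref{lem:mlr} for three values of $J$.
\begin{itemize}
\item Let $J=k+1$. The upper bound in (\ref{eq:between}) gives $\pi(\theta;\rho^{(l)},r_{k+1})\ge F_L(\theta)$. Equality holds when the counts are consecutive integers.
\item Let $J=k\ge1$. The upper bound in (\ref{eq:between}) gives $\pi(\theta;\rho^{(l)},r_k)\ge F_U(\theta)$. In the other direction, lower $m$ to $r_{k+1}$, lower the entries to $(r_2,\ldots,r_k)$, and append $r_1$. This gives $\pi(\theta;\rho^{(l)},r_k)\le F_L(\theta)$.
\item Let $J=k-1\ge1$. Lower $m$ to $r_k$, lower the entries to $(r_2+1,\ldots,r_{k-1}+1)$, and append $r_1+1$. This gives $\pi(\theta;\rho^{(l)},r_{k-1})\le F_U(\theta)$.
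\end{itemize}
Averaging over $l$ proves (\ref{eq:chain}). The cases involving $W_0$ or $W_{-1}$ are trivial, since then $P^*(W_j\le\theta)=0$, and $F_U\equiv0$ when $k=0$.

Each $W_j$ is either constant, equal to $0$ or $1$, or has a continuous and strictly increasing distribution function on $[0,1]$. Inverting (\ref{eq:chain}) therefore gives (\ref{eq:sandwich}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
The first statement follows from Theorem \ref{Th2} and (\ref{eq:sandwich}).

For the second, no error can occur if $S(t)=0$, since then $W_{k+1}=0$, or if $S(t)=1$, since then $W_{k-1}=1$. Let $\theta=S(t)\in(0,1)$ and $K=P^*(W_{k+1}\le\theta)$. By (\ref{eq:chain}) and Theorem \ref{Th2}, $P(K\le v)\le v$ for all $v\in(0,1)$. Given the data, the number $N$ of replicates of $W_{k+1}$ not exceeding $\theta$ is $\mathrm{Binomial}(B,K)$. The lower limit exceeds $\theta$ exactly when $N\le h-1$. The conditional probability of this event is decreasing in $K$, so
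\[
P(N\le h-1)\le\int_0^1P\{\mathrm{Binomial}(B,v)\le h-1\}\,dv=\frac h{B+1}\le a.
\]
For the upper limit, use $K=P^*(W_{k-1}\ge\theta)\ge1-F_U(\theta)$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th4}]
By the strong law of large numbers, $r_{k+1}/n$ and $k/n$ converge almost surely to positive limits. Thus there is an $\varepsilon>0$ such that, eventually, $k\ge\varepsilon n$ and all the counts lie in $[\varepsilon n,n]$. For $j\in\{k-1,k,k+1\}$, the mean and variance of the sum in (\ref{eq:exp}) are
\[
\mu_j=\sum_{l\le j}\frac1{r_l}=-\log\hat S+O(n^{-1}),\qquad v_j=\sum_{l\le j}\frac1{r_l^2}=\hat\sigma^2+O(n^{-2}).
\]
Moreover, $v_j$ is of exact order $n^{-1}$, and $\sum_{l\le j}r_l^{-3}/v_j^{3/2}=O(n^{-1/2})$. By the Berry--Esseen inequality, the standardized sum is within $O(n^{-1/2})$ of the standard normal law in Kolmogorov distance. Hence
\[
-\log q_a(W_j)=\mu_j+\sqrt{v_j}\,\{z_a+O(n^{-1/2})\}=-\log\hat S+z_a\hat\sigma+O(n^{-1}).
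\]
Exponentiating gives $q_a(W_j)=\hat S-z_a\hat S\hat\sigma+O(n^{-1})$. The same holds for $q_{1-a}(W_j)$ with the opposite sign, and (\ref{eq:sandwich}) extends both expansions to $L$ and $U$.

Finally, under (C1)--(C3), $\{\hat S-S(t)\}/(\hat S\hat\sigma)$ converges in distribution to the standard normal law; see \cite{Gill}. Since $\hat S\hat\sigma$ is of exact order $n^{-1/2}$, the last statement follows from Slutsky's theorem.
\end{proof}

\end{document}
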